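\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hg}{\hat g}
\newcommand{\hh}{\hat h}
\newcommand{\hn}{\hat\nabla}

\title{Singularities unattainable along any curve in conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several singular solutions of Einstein's equations are known to become regular after a Weyl rescaling, and this has been conjectured to be a general fact. We prove the conjecture for every spacetime in which no light ray is imprisoned in a compact set, and in particular for every globally hyperbolic spacetime. A single conformal factor makes the curvature invariants of all orders bounded and the metric b-complete. All time-like, light-like and space-like geodesics are then complete, and so are all world lines of bounded acceleration. The classical theorems of Seifert, Clarke and Beem give completeness of causal geodesics only. For the Janis-Newman-Winicour metric and the $\gamma$-metric, with arbitrary parameters, we also find exactly how fast the usual conformal factor must diverge at the singular surface.
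\end{abstract}

\section{Introduction}

General relativity predicts singularities under very broad conditions. In a conformally invariant theory of gravity, the metrics $g$ and
\begin{equation}
\hg=\Omega^2 g
\end{equation}
are two gauges for the same configuration. For instance, any solution $g$ of Einstein's equations yields a solution $\hg$ of Einstein's conformal gravity, with a dilaton proportional to $\Omega^{-1}$. Following Narlikar and Kembhavi~\cite{NK}, it has been conjectured that one of these gauges is always free of singularities~\cite{MR,BMR,CBBM}.

The evidence offered in conformal gravity consists of examples, such as the Schwarzschild and Kerr metrics~\cite{BMR} and the Kasner metric~\cite{MZZ}. Chakrabarty, Benavides-Gallego, Bambi and Modesto~\cite{CBBM} treated two naked singularities, the Janis-Newman-Winicour (JNW) metric and the $\gamma$-metric with $\gamma=2$. They checked three curvature scalars and the radial causal geodesics.

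General results are available in Lorentzian geometry, where they imitate the Riemannian theorem of Nomizu and Ozeki~\cite{NO}. After work by Seifert~\cite{Seifert} and Clarke~\cite{Clarke}, Beem~\cite{Beem} proved that a rescaling makes all \emph{causal geodesics} complete, provided no inextendible causal curve is imprisoned in a compact set. The space-like case is left open in~\cite[Ch.~6]{BEE}, and we know of no later answer. M\"uller and Nardmann~\cite{MN} proved that every conformal class contains a metric whose curvature is bounded together with all its derivatives. Their completeness statement is restricted to Riemannian signature.

These results do not exclude singularities. Geroch~\cite{Geroch} found a geodesically complete spacetime which a rocket of bounded acceleration can leave in a finite proper time. For this reason Hawking and Ellis~\cite[\S 8.1]{HE} call a spacetime singularity-free when it is \emph{b-complete} in the sense of Schmidt~\cite{Schmidt}, which is a condition on all curves.

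In this paper, we show that b-completeness and bounded curvature can be obtained together, under a hypothesis weaker than Beem's and without any symmetry (Theorem~\ref{t-main}). This also settles the space-like case. The difficulty is that a general curve may go back and forth in time, and may gain a boost whenever it meets a gradient of $\Omega$. We control the boost with an energy that is exactly conserved along light rays, so that fast motion along a light ray does not change it, whichever way the curve runs. For the JNW and $\gamma$-metrics we then determine exactly which of the factors of Ref.~\cite{CBBM}, extended to real exponents, remove the singularity (Theorem~\ref{t-sharp}).

Section~\ref{s-review} collects the definitions. Section~\ref{s-general} contains the general theorem, Section~\ref{s-static} treats the two naked singularities, and Section~\ref{s-con} discusses the scope of the results. The signature is $(-+\dots+)$ and $G_{\rm N}=c=1$.

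\section{Singular spacetimes}\label{s-review}

\subsection{Incomplete curves}

A spacetime $(\M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of dimension at least two. Each unit time-like vector $V$ defines a positive definite norm
\begin{equation}
|X|_V^2=g(X,X)+2g(X,V)^2 ,
\end{equation}
for which $|g(X,Y)|\le|X|_V|Y|_V$. We fix a smooth unit time-like field $U$ and write $|\cdot|=|\cdot|_U$. The corresponding Riemannian metric is called $h$, and it need not be complete. Raising an index with $g$ preserves $h$-norms.

Let $x:[0,s_*)\to\M$ be a $C^1$ curve, and let $T$ be a unit time-like vector parallel transported along it. The generalized affine length, or b-length, of the curve is
\begin{equation}
\ell=\int_0^{s_*}|\dot x|_T\,ds .
\end{equation}
Its finiteness does not depend on $T$. The spacetime is \emph{b-complete} if every curve with $\ell<\infty$ has an endpoint in $\M$. This implies that all geodesics are complete, and that all endless time-like curves of bounded acceleration have infinite proper time~\cite[\S 8.1]{HE}.

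\subsection{Imprisoned light rays}

A light ray is \emph{imprisoned} if it is an inextendible light-like geodesic whose whole image lies in a compact set. Such rays are a known obstruction to the conjecture (see, e.g., Ref.~\cite{MN}). In the Misner metric $2\,dt\,d\psi+t\,d\psi^2$, with $\psi$ periodic, the circle $t=0$ is a light-like geodesic. It obeys $2\ddot\psi=\dot\psi^2$ and is incomplete. A rescaling multiplies the element of affine parameter by $\Omega^2$, which is bounded on the circle, so the geodesic is incomplete in every gauge.

Some hypothesis is therefore needed. Let $\G$ be the generator of the geodesic flow of $g$ on $T\M$. We shall use the following condition.

\begin{quote}
\textbf{(E)} For each compact $K\subset\M$ there is a smooth function $N>0$ on the nonzero tangent vectors, positively homogeneous of degree one, such that $\G N=0$ at all light-like vectors over $K$.
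\end{quote}

Thus $N$ is a photon energy that is conserved inside $K$. It may depend on $K$.

\begin{lemma}\label{l-energy}
Condition {\rm(E)} holds if no light ray is imprisoned. It also holds if there is a time-like conformal Killing field $\xi$.
\end{lemma}

The first statement is a form of the solvability of transport equations on non-trapping compact sets, due to Duistermaat and H\"ormander~\cite[\S 6.4]{DH}. We include a direct proof.

\begin{proof}
In the second case take $N(P)^2=2g(P,\xi)^2-g(\xi,\xi)g(P,P)$. This is positive definite, and $g(P,\xi)$ is constant along light-like geodesics.

In the first case, let $S=\{|P|=1\}\subset T\M$, and let $\Lambda\subset S$ be the compact set of light-like vectors over $K$. Geodesics parametrized by $h$-length define a vector field $Y$ on $S$. Put $N(P)=|P|\exp\varphi(P/|P|)$. On $S$ we have $\G\ln N=\psi+Y\varphi$, where $\psi=\G\ln|P|$. So we need a smooth $\varphi$ with $Y\varphi=-\psi$ on $\Lambda$.

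Multiply $Y$ by a compactly supported cutoff equal to $1$ over a neighborhood of $K$, and let $\Phi_t$ be the resulting complete flow. Every forward orbit starting in $\Lambda$ reaches a point that is not over $K$. Otherwise its limit set would contain a full orbit in $\Lambda$. This would be a light-like geodesic in $K$ of infinite $h$-length in both directions, that is, an imprisoned ray.

Choose a smooth $v\ge0$ on $S$ that vanishes exactly over $K$, and set $I(t,z)=\int_0^t v(\Phi_{t'}z)\,dt'$. By compactness there is $t_0$ with $I(t_0,\cdot)>0$ on $\Lambda$. After multiplying $v$ by a constant, $I(t_0,\cdot)\ge1$ there. Take a smooth $\zeta$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$, and define
\begin{equation}
\varphi(z)=\int_0^{t_0}\psi(\Phi_tz)\,\zeta\big(I(t,z)\big)\,dt .
\end{equation}
This function is smooth on $S$, and
\begin{equation}
\varphi(\Phi_sz)=\int_s^{t_0+s}\psi(\Phi_tz)\,\zeta\big(I(t,z)-I(s,z)\big)\,dt .
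\end{equation}
Differentiate at $s=0$ for $z\in\Lambda$. The upper limit contributes nothing because $I(t_0,z)\ge1$. The integrand contributes nothing because $v(z)=0$. The lower limit gives $-\psi(z)$.
\end{proof}

Strongly causal spacetimes, and hence all maximal Cauchy developments, have no imprisoned rays~\cite[Prop.~6.4.7]{HE}. Closed time-like curves are not excluded by (E). The G\"odel universe has a time-like Killing field. The Kerr-star spacetime (the slowly rotating Kerr metric, extended through both horizons to negative radii) has no light-like geodesic contained in a compact set, by a theorem of Sanzeni~\cite{Sanzeni}.

\subsection{Janis-Newman-Winicour metric and $\gamma$-metric}

Both solutions can be written, for $r>2m>0$, as
\begin{equation}\label{e-family}
ds^2=-F\,dt^2+\frac1F\Big[q^{\beta-1}\big(dr^2+\Sigma\,d\theta^2\big)+\Sigma\sin^2\theta\,d\phi^2\Big],
\end{equation}
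where
\begin{equation}
F=\Big(1-\frac{2m}{r}\Big)^{\gamma},\qquad \Sigma=r^2-2mr,\qquad q=\frac{\Sigma}{\Sigma+m^2\sin^2\theta}.
\end{equation}
The vacuum $\gamma$-metric~\cite{Zipoy,Voorhees} has $\gamma>0$ and $\beta=\gamma^2$. The JNW metric~\cite{JNW} has $\beta=1$ and $\gamma=1/\mu$ with $\mu>1$. In the latter case the parameter $M$ of Ref.~\cite{CBBM} is $m/\mu$, and the radial coordinate used there is $r-M(\mu+1)$. For $\gamma\ne1$ there is a naked singularity at $r=2m$.

\section{Resolving the singularities of a general spacetime}\label{s-general}

We write $w=1/\Omega$ and $\hh=\Omega^2h$. The connection and the Riemann tensor of $\hg$ are $\hn$ and $\hat R$.

\begin{theorem}\label{t-main}
Let $(\M,g)$ be a spacetime with no imprisoned light ray or, more generally, one that satisfies {\rm(E)}. Let $K_0\subset\M$ be compact. There is a smooth $\Omega\ge1$, equal to $1$ on $K_0$, such that $\hg=\Omega^2g$ has the following properties.
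\begin{enumerate}
\item[(i)] For every $k\ge0$, the function $|\hn^k\hat R|_{\hh}$ is bounded and tends to zero outside compact sets. The same holds for every scalar obtained by contracting products of these tensors.
\item[(ii)] $(\M,\hg)$ is b-complete. In particular, its time-like, light-like and space-like geodesics are all complete.
\item[(iii)] Every inextendible time-like geodesic of $g$ has infinite $\hg$-proper time in both directions.
\end{enumerate}
\end{theorem}

The main assertion is (ii). Property (i) by itself is the result of Ref.~\cite{MN}. The curves in (iii) are the world lines of conformally coupled particles, whose mass is proportional to the dilaton. They have to be checked separately, as the Kasner example shows~\cite{MZZ}.

\subsection{Growth of the boost}

Relative to $U$, a vector of unit size for a very fast observer $V$ can be very long. The next lemma says that it can only be long in the direction of $V$.

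\begin{lemma}\label{l-split}
Let $V$ be a unit time-like vector. Any vector $X$ at the same point can be written as
\begin{equation}
X=\alpha V+Z,\qquad g(Z,U)=0,\qquad |\alpha|\le\sqrt2\,|X|_V,\qquad |Z|\le|X|_V .
\end{equation}
\end{lemma}

\begin{proof}
Take $\alpha=g(X,U)/g(V,U)$. The bound on $\alpha$ follows from $|U|_V^2=2g(V,U)^2-1$. Since $Z$ is orthogonal to $U$,
\[
|Z|^2=g(Z,Z)=g(X,X)+g(X,V)^2-\big(\alpha+g(X,V)\big)^2\le|X|_V^2 . \qedhere
\]
\end{proof}

A link between b-incomplete curves in compact sets and light rays was established by Schmidt~\cite{Schmidt2} and St\aa hl~\cite{Stahl}. We need a quantitative statement in which the constant does not depend on the conformal factor.

\begin{lemma}\label{l-boost}
Assume {\rm(E)}. For each compact $K$ there is $C\ge1$, depending only on $g$, $U$ and $K$, with the following property. Let $w>0$ be any smooth function and $\hg=w^{-2}g$. Let $x:[0,s_1]\to K$ be a $C^1$ curve, and $T$ a $\hg$-parallel, $\hg$-unit time-like vector along it. Denote by $\sigma\,ds$ the associated element of b-length of $\hg$, and put $P=w^{-2}T$. Then
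\begin{align}
|\dot x|&\le3w^2|P|\,\sigma , \label{e-speed}\\
|P(s_1)|&\le C\,|P(0)|\,\exp\Big(C\int_0^{s_1}\big(w+|dw|\big)\,\sigma\,ds\Big). \label{e-boost}
\end{align}
\end{lemma}

\begin{proof}
The vector $V=wP$ is $g$-unit, so
\begin{equation}\label{e-shell}
g(P,P)=-w^{-2},\qquad |P|\ge w^{-1}.
\end{equation}
For $X=\dot x$ we have $|X|_V=w\sigma$. Lemma~\ref{l-split} gives
\begin{equation}\label{e-split}
X=aP+Z,\qquad |a|\le\sqrt2\,w^2\sigma,\qquad |Z|\le w\sigma ,
\end{equation}
and Eq.~\eqref{e-speed} follows.

Let $u=-\ln w$. The two connections are related by $\hn_XT=\nabla_XT+X(u)T+T(u)X-g(X,T)\nabla u$. The equation $\hn_XT=0$ therefore reads
\begin{align}
\nabla_XP&=X(u)P-P(u)X+g(X,P)\nabla u\nonumber\\
&=a\,g(P,P)\nabla u+Z(u)P-P(u)Z+g(Z,P)\nabla u .
\end{align}
In the second line the two terms $aP(u)P$, which are quadratic in $P$, have cancelled. From $|\nabla u|=|dw|/w$ and Eqs.~\eqref{e-shell} and \eqref{e-split} we get
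\begin{equation}\label{e-DP}
|\nabla_XP|\le5\,|dw|\,|P|\,\sigma .
\end{equation}

Now take $N$ from (E) and put $f=\ln N$. Split $df$ into horizontal and vertical parts with the connection of $g$. Along the curve,
\begin{equation}
\frac{d}{ds}f(P)=f_{\rm hor}(X)+f_{\rm ver}(\nabla_XP)=a\,\G f(P)+f_{\rm hor}(Z)+f_{\rm ver}(\nabla_XP).
\end{equation}
The covectors $f_{\rm hor}$ and $f_{\rm ver}$ and the function $\G f$ are homogeneous in $P$, of degrees $0$, $-1$ and $1$. For time-like $P$ over $K$ we have
\begin{equation}\label{e-three}
|f_{\rm hor}|\le C',\qquad |f_{\rm ver}|\le\frac{C'}{|P|},\qquad |\G f(P)|\le C'\,\frac{|g(P,P)|}{|P|},
\end{equation}
with $C'$ independent of $w$. The first two bounds follow from compactness. For the third, we may assume $|P|=1$ and write $P=\pm\cos\vartheta\,U+\sin\vartheta\,e$, where $e$ is a unit vector orthogonal to $U$ and $0\le\vartheta<\pi/4$. The function $\G f$ is uniformly Lipschitz in $\vartheta$ and vanishes at $\vartheta=\pi/4$ by (E). Moreover $\pi/4-\vartheta\le\cos2\vartheta=|g(P,P)|$, which proves the bound.

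Combining Eqs.~\eqref{e-shell}--\eqref{e-three},
\begin{equation}
\Big|\frac{d}{ds}f(P)\Big|\le C'\big(\sqrt2\,w+w+5|dw|\big)\,\sigma .
\end{equation}
Over $K$, the ratio $N(P)/|P|$ lies between two positive constants. Integration gives Eq.~\eqref{e-boost}.
\end{proof}

\subsection{Conformal factor and curvature invariants}

As in the earlier work~\cite{Beem,MN}, the factor is built on an exhaustion by compact sets. Choose a smooth proper function $\rho:\M\to[0,\infty)$ that vanishes on $K_0$, and define the compact shells $D_j=\{j\le\rho\le j+1\}$. Let $C_j$ be the constant of Lemma~\ref{l-boost} for $\{\rho\le j+1\}$, enlarged so that $|d\rho|\le C_j$ on that set. These constants are fixed before $w$ is chosen.

Take a smooth $\chi\ge0$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\,\cdot-j)=1$, and set
\begin{equation}\label{e-w}
\frac1\Omega=w=\sum_{j\ge0}\epsilon_j\,\chi(\rho-j),\qquad \epsilon_0=1,\qquad 0<\epsilon_j\le1 .
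\end{equation}
Then $0<w\le1$, and $w=1$ on $K_0$.

Let $Q_k=w^{k+4}\hn^k\hat R$, with all indices down, so that $|Q_k|=|\hn^k\hat R|_{\hh}$. The transformation laws of the curvature and of the connection give
\begin{equation}
Q_0=w^2R+w*\nabla^2w+dw*dw,\qquad Q_{k+1}=w\nabla Q_k+dw*Q_k .
\end{equation}
Here $R$ is the Riemann tensor of $g$, and $*$ stands for a bilinear expression built with $g$ and $g^{-1}$. By induction, $Q_k$ is a homogeneous polynomial of degree $k+2$ in $w,\nabla w,\dots,\nabla^{k+2}w$, with smooth coefficients that depend only on $g$.

On $D_j$, the function $w$ is a combination of two fixed functions with coefficients $\epsilon_j$ and $\epsilon_{j+1}$. If these two numbers are small enough, then
\begin{equation}\label{e-choice}
w\le e^{-jC_j},\qquad |dw|\le1,\qquad |Q_k|\le\frac1j\quad(0\le k\le j)\qquad\text{on }D_j .
\end{equation}
Each $\epsilon_j$ occurs on only two shells, so we can arrange Eq.~\eqref{e-choice} for all $j\ge1$ at once.

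The last inequality gives the first statement in (i). The second follows because $\hg^{-1}$ has constant $\hh$-norm. Since $D_0$ is compact, we also have
\begin{equation}
B=\sup_{\M}\big(w+|dw|\big)<\infty .
\end{equation}

\subsection{Arbitrary curves}

Let $x$ be a $C^1$ curve of finite b-length $\ell$ with respect to $\hg$. Suppose that $\rho$ is unbounded along it. For an integer $j>\rho(x(0))$, let $s_j$ be the first parameter value at which $\rho=j+1$, and let $s_j'$ be the last earlier value at which $\rho=j$.

Up to $s_j$ the curve stays in $\{\rho\le j+1\}$. However it moves within this set, Eq.~\eqref{e-boost} gives $|P|\le C_j|P(0)|e^{C_jB\ell}$ on $[0,s_j]$. On $[s_j',s_j]$ the curve lies in $D_j$, and Eqs.~\eqref{e-speed} and \eqref{e-choice} yield
\begin{equation}
1\le\int_{s_j'}^{s_j}|d\rho|\,|\dot x|\,ds\le3\ell\,|P(0)|\,C_j^2\,e^{C_j(B\ell-2j)}\le3\ell\,|P(0)|\,e^{C_j(2+B\ell-2j)} .
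\end{equation}
Since $C_j\ge1$, the right-hand side tends to zero as $j\to\infty$. This is a contradiction.

The curve therefore stays in a compact set. By Eq.~\eqref{e-boost}, $|P|$ is bounded, and by Eq.~\eqref{e-speed} the $h$-length is finite. A curve of finite Riemannian length in a compact set has an endpoint. This proves (ii).

\subsection{Conformally coupled particles}

Consider a time-like geodesic of $g$, followed in either direction from one of its points, with $g$-unit tangent $V$ and proper time $\tau$. Its $\hg$-proper time obeys $d\tau=w\,d\hat\tau$. Suppose that the total $\hat\tau$ is $\ell<\infty$. Then $\tau\le\ell$ as well. Lemma~\ref{l-boost}, applied with the factor $1$, gives $|V|\le C_j|V(0)|e^{C_j\ell}$ as long as the geodesic stays in $\{\rho\le j+1\}$. The first crossing of $D_j$ would thus require
\begin{equation}
1\le\int|d\rho|\,|V|\,w\,d\hat\tau\le\ell\,|V(0)|\,e^{C_j(2+\ell-j)} ,
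\end{equation}
which fails for large $j$. The geodesic stays in a compact set with bounded tangent for a finite range of $\tau$, so it can be extended. This proves (iii) and completes the proof of Theorem~\ref{t-main}. \qed

\section{Resolving the singularity in the JNW and $\gamma$-metrics}\label{s-static}

The factor~\eqref{e-w} grows in every direction that leaves all compact sets. For the metrics~\eqref{e-family} one prefers a static factor that tends to $1$ at large $r$. We take
\begin{equation}\label{e-omega}
\Omega=\Big[1+\frac{L^2}{(r-2m)^2}\Big]^{\nu/2},\qquad L>0,\quad\nu\ge0 .
\end{equation}
Ref.~\cite{CBBM} uses $\nu=n$ for the JNW metric and $\nu=2n$ for $\gamma=2$, with $n$ a positive integer. Define
\begin{equation}
b=\max(\beta-1,0),\qquad \nu_{\rm c}=\frac{2+b}{4},\qquad \nu_*=\frac{2-\gamma+b}{2}.
\end{equation}
Their values are:
\begin{center}
\renewcommand{\arraystretch}{1.25}
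\begin{tabular}{lcc}
\hline
 & $\nu_{\rm c}$ & $\nu_*$\\
\hline
JNW metric & $1/2$ & $1-1/(2\mu)$\\
$\gamma$-metric, $\gamma\le1$ & $1/2$ & $1-\gamma/2$\\
$\gamma$-metric, $\gamma\ge1$ & $(\gamma^2+1)/4$ & $(\gamma^2-\gamma+1)/2$\\
\hline
\end{tabular}
\end{center}
In all cases
\begin{equation}\label{e-gap}
\nu_*-\frac\gamma2=2(\nu_*-\nu_{\rm c})\ge0 ,
\end{equation}
with equality only for $\gamma=1$. In this section $U$ points along $\partial_t$.

\begin{theorem}\label{t-sharp}
Let $g$ be the JNW metric or the $\gamma$-metric on $r>2m$, and let $\Omega$ be given by Eq.~\eqref{e-omega}.
\begin{enumerate}
\item[(a)] If $\nu\ge\nu_*$, each $|\hn^k\hat R|_{\hh}$ is bounded, and is $O\big((r-2m)^{(k+2)(\nu-\nu_*)}\big)$ as $r\to2m$, uniformly in $\theta$. For the $\gamma$-metric with $\gamma\ne1$ and $\nu<\nu_*$, the square of the Weyl tensor of $\hg$ is unbounded.
\item[(b)] The causal geodesics of $\hg$ are all complete if and only if $\nu\ge\nu_{\rm c}$.
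\item[(c)] If $\nu\ge\nu_*$, then $\hg$ is b-complete. If $\nu<\nu_*$, it has an incomplete space-like geodesic.
\end{enumerate}
\end{theorem}

All the JNW factors of Ref.~\cite{CBBM} thus give b-complete spacetimes. The factor proposed there for the $\gamma$-metric does so exactly when $\gamma^2-\gamma+1\le4n$. For $\gamma=2$ we have $\nu_*=3/2$, which explains the observation in Ref.~\cite{CBBM} that $\nu=1$ fails and $\nu=2$ works.

For the proof, put $r=m(1+\cosh\eta)$, so that $r-2m=2m\sinh^2(\eta/2)$. Then
\begin{equation}
\hg=-W^2dt^2+A^2\Big[q^{\beta-1}\big(d\eta^2+d\theta^2\big)+\sin^2\theta\,d\phi^2\Big],
\end{equation}
where
\begin{equation}
W=\Omega\tanh^\gamma\frac\eta2,\qquad A=\frac{m\,\Omega\sinh\eta}{\tanh^\gamma(\eta/2)},\qquad q=\frac{\sinh^2\eta}{\sinh^2\eta+\sin^2\theta}.
\end{equation}
The functions $W/\eta^{\gamma-2\nu}$ and $A/\eta^{1-\gamma-2\nu}$ are smooth and positive on $0\le\eta\le2$. In this range $c\eta^2\le q\le1$, where $c$ denotes a positive constant that may change from line to line. The local length scale $\lambda=\eta\sqrt{\hg_{\eta\eta}}$ therefore obeys
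\begin{equation}\label{e-lambda}
\lambda=\eta A\,q^{(\beta-1)/2}\ge c\,\eta^{2(\nu_*-\nu)} .
\end{equation}

Let $\Gamma$ be a radial line at constant $t$, taken in the equatorial plane if $\beta\ge1$ and on the axis if $\beta<1$. Along $\Gamma$ the two sides of the inequality~\eqref{e-lambda} are comparable. Both $\Gamma$ and the $(t,r)$ surface through it are components of fixed point sets of isometries, so they are totally geodesic for $g$ and for $\hg$.

The region $\eta\ge1$ is harmless. There $q^{\beta-1}-1$ is $\sin^2\theta$ times a smooth function, so the metric is smooth on the axis. Its Cartesian components are smooth functions of $1/r$ and of the direction, and take their Minkowski values at $1/r=0$. All curvature derivatives are thus bounded in this region.

\subsection{Curvature invariants}

We claim that for $\eta\le1$
\begin{equation}\label{e-curv}
|\hn^k\hat R|_{\hh}\le{\rm const}\cdot\lambda^{-k-2},
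\end{equation}
with a constant depending on $k$ but not on the point. Together with Eq.~\eqref{e-lambda}, this gives the first part of (a).

Fix a point $(\eta_0,\theta_0)$ and mark the values there with a subscript $0$. It is enough to find local coordinates in which the components of $\lambda_0^{-2}\hg$, of its inverse, and their derivatives of each order are bounded independently of the point. We set $\eta=\eta_0(1+z)$ with $|z|\le1/2$. Call a function \emph{uniform} if it has a positive lower bound and bounds on all its derivatives (including order zero) that do not depend on the point. The ratios $W/W_0$, $A/A_0$ and $\sinh\eta/\sinh\eta_0$ are uniform.

Suppose first that $\sin\theta_0\ge\eta_0$. Put $\theta=\theta_0+\eta_0y$ with $|y|\le1/2$. Then $\sin\theta/\sin\theta_0$ is uniform. The denominator of $q$, divided by its value at the point, is a convex combination of $(\sinh\eta/\sinh\eta_0)^2$ and $(\sin\theta/\sin\theta_0)^2$. Hence $q/q_0$ is uniform. After constant rescalings of $t$ and $\phi$,
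\begin{equation}
\frac{\hg}{\lambda_0^2}=-\frac{W^2}{W_0^2}\,dt'^2+\frac{A^2}{A_0^2}\Big[\Big(\frac{q}{q_0}\Big)^{\beta-1}\big(dz^2+dy^2\big)+\frac{\sin^2\theta}{\sin^2\theta_0}\,d\phi'^2\Big],
\end{equation}
which has the required bounds.

Suppose next that $\sin\theta_0<\eta_0$. By reflection we may take $\theta_0\le\pi/2$, and then $\theta_0<\pi\eta_0/2$. Also $1/2\le q_0\le1$, so $\lambda_0$ is comparable to $\eta_0A_0$. Use the coordinates $\mathbf y=(\theta/\eta_0)(\cos\phi,\sin\phi)$ with $|\mathbf y|\le2$, and put $J=(\sin\theta/\theta)^2$. Then
\begin{equation}\label{e-pole}
\frac{\hg}{\eta_0^2A_0^2}=-\frac{W^2}{W_0^2}\,dt'^2+\frac{A^2}{A_0^2}\Big[q^{\beta-1}dz^2+J\,d\mathbf y^2+\frac{q^{\beta-1}-J}{|\mathbf y|^2}\,(\mathbf y\cdot d\mathbf y)^2\Big],
\end{equation}
with $q^{-1}=1+J\,|\mathbf y|^2\eta_0^2/\sinh^2\eta$. Both $q$ and $J$ are smooth positive functions of $(\eta_0,z,|\mathbf y|^2)$ on the compact set $[0,1]\times[-\frac12,\frac12]\times[0,4]$, and both equal $1$ at $\mathbf y=0$. The bracket in Eq.~\eqref{e-pole} is therefore a smooth family of positive definite metrics over a compact parameter range. This proves Eq.~\eqref{e-curv}.

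For the second part of (a), we use that $g$ is a static vacuum metric. Its Weyl tensor is purely electric, with ${\rm Weyl}^2=8\,\mathcal E_{ij}\mathcal E^{ij}$ and $\mathcal E_{ij}=F^{-1/2}D_iD_jF^{1/2}$, where $D$ is the spatial connection. Let $\varepsilon=r-2m$. The $g$-length along the geodesic $\Gamma$ is $dl=\varepsilon^{\nu_*-1}p(\varepsilon)\,d\varepsilon$, with $p$ smooth and positive at $0$. Hence
\begin{equation}
\mathcal E_{ll}=F^{-1/2}\frac{d^2F^{1/2}}{dl^2}=\frac{\gamma(\gamma-2\nu_*)}{4\,p(0)^2}\,\varepsilon^{-2\nu_*}\big(1+O(\varepsilon)\big).
\end{equation}
The coefficient is nonzero for $\gamma\ne1$, by Eq.~\eqref{e-gap}. The square of the Weyl tensor of $\hg$ is at least $8\,\Omega^{-4}\mathcal E_{ll}^2\ge c\,\varepsilon^{4(\nu-\nu_*)}$ for small $\varepsilon$, and diverges if $\nu<\nu_*$.

\subsection{Time-like and light-like geodesics}

Along any causal geodesic of $\hg$, radial or not, $E=W^2\dot t$ is constant. The spatial part of the tangent has norm at most $|E|/W$. In particular,
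\begin{equation}\label{e-causal}
\Omega^2q^{(\beta-1)/2}\,|\dot r|\le|E| .
\end{equation}
The coefficient of $|\dot r|$ tends to $1$ at large $r$, and is at least $c\,\varepsilon^{b/2-2\nu}$ near $r=2m$. For $\nu\ge\nu_{\rm c}$ this power is not integrable. On a finite affine interval, $r$ then stays in a compact subset of $(2m,\infty)$. The tangent is bounded there, and so is $t$, so the geodesic can be extended.

For radial light rays over $\Gamma$, equality holds in Eq.~\eqref{e-causal} and the coefficient is comparable to $\varepsilon^{b/2-2\nu}$. If $\nu<\nu_{\rm c}$, they reach $r=2m$ at a finite affine parameter. This proves (b).

\subsection{Arbitrary curves}

The $\hg$-length of the part $\eta\le1$ of the space-like geodesic $\Gamma$ is $\int_0^1\lambda\,d\eta/\eta$. It is finite for $\nu<\nu_*$, so $\Gamma$ is incomplete in that case.

Let now $\nu\ge\nu_*$, so that $\lambda\ge c$ for $\eta\le1$. We have three facts.
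\begin{enumerate}
\item $W$ has a positive lower bound, because $\nu\ge\gamma/2$ by Eq.~\eqref{e-gap}.
\item $\kappa=\sup|d\ln W|_{\hh}$ is finite, because $|d\ln W|_{\hh}=|\eta\,\partial_\eta\ln W|/\lambda$ is bounded for $\eta\le1$.
\item $\hh$ is complete. Indeed, $\hh\ge c\,(dt^2+d\eta^2/\eta^2)$ for $\eta\le1$ and $\hh\ge c\,(dt^2+dr^2)$ for $\eta\ge1$, and the angles range over a compact sphere.
\end{enumerate}

Killing energies are a standard tool for geodesics~\cite{RS} and for curves of bounded acceleration~\cite{Muller}. Lemma~\ref{l-split} lets us use them on any curve. Take a curve with tangent $X$, a future-directed $\hg$-parallel unit vector $T$, and finite b-length $\ell=\int\sigma\,ds$. Let $\xi=\partial_t$ and $E=-\hg(T,\xi)>0$. Lemma~\ref{l-split}, applied to $\hg$, gives $X=\alpha T+Z$ with $Z$ orthogonal to $\xi$, $|\alpha|\le\sqrt2\,\sigma$ and $|Z|_{\hh}\le\sigma$. The Killing equation gives $\hg(T,\hn_T\xi)=0$, and staticity gives $\hn_Z\xi=Z(\ln W)\,\xi$. Therefore
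\begin{equation}
\frac{dE}{ds}=-\hg(T,\hn_X\xi)=Z(\ln W)\,E ,
\end{equation}
and $E\le E(0)e^{\kappa\ell}$. Since $|T|_{\hh}\le\sqrt2\,E/W$, we obtain
\begin{equation}
\int|X|_{\hh}\,ds\le\Big(1+\frac{2E(0)e^{\kappa\ell}}{\inf W}\Big)\,\ell<\infty .
\end{equation}
As $\hh$ is complete, the curve has an endpoint. This proves (c) and completes the proof of Theorem~\ref{t-sharp}. \qed

\section{Concluding remarks}\label{s-con}

Every spacetime without imprisoned light rays has a conformal gauge that is b-complete and in which all polynomial curvature invariants are bounded. The conjecture that a Weyl rescaling removes spacetime singularities is thus true, in the sense of Hawking and Ellis, for every maximal Cauchy development, whatever the nature of its singularities. For the JNW and $\gamma$-metrics, the factor~\eqref{e-omega} achieves this exactly when $\nu\ge\nu_*$. In the range $\nu_{\rm c}\le\nu<\nu_*$ the spacetime is still singular, although no causal geodesic detects it.

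The Misner metric shows that the hypothesis of Theorem~\ref{t-main} cannot simply be dropped, but we do not claim that (E) is necessary. The general factor~\eqref{e-w} need not preserve symmetries or asymptotic flatness. Finally, the theorem shows that regular gauges exist. Whether the breaking of conformal symmetry selects one of them is a dynamical question that we have not addressed.

\begin{thebibliography}{99}

\bibitem{NK} J.~V.~Narlikar and A.~K.~Kembhavi, \emph{Space-time singularities and conformal gravity}, Lett.\ Nuovo Cim.\ {\bf 19} (1977) 517.

\bibitem{MR} L.~Modesto and L.~Rachwa\l, \emph{Finite conformal quantum gravity and nonsingular spacetimes}, arXiv:1605.04173.

\bibitem{BMR} C.~Bambi, L.~Modesto and L.~Rachwa\l, \emph{Spacetime completeness of non-singular black holes in conformal gravity}, JCAP {\bf 05} (2017) 003, arXiv:1611.00865.

\bibitem{CBBM} H.~Chakrabarty, C.~A.~Benavides-Gallego, C.~Bambi and L.~Modesto, \emph{Unattainable extended spacetime regions in conformal gravity}, JHEP {\bf 03} (2018) 013, arXiv:1711.07198.

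\bibitem{MZZ} L.~Modesto, H.-Y.~Zhu and J.-Y.~Zhang, \emph{Approaching a spacetime singularity in conformal gravity}, arXiv:1906.09043.

\bibitem{NO} K.~Nomizu and H.~Ozeki, \emph{The existence of complete Riemannian metrics}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 12} (1961) 889.

\bibitem{Seifert} H.-J.~Seifert, \emph{The causal boundary of space-times}, Gen.\ Rel.\ Grav.\ {\bf 1} (1971) 247.

\bibitem{Clarke} C.~J.~S.~Clarke, \emph{On the geodesic completeness of causal space-times}, Proc.\ Camb.\ Phil.\ Soc.\ {\bf 69} (1971) 319.

\bibitem{Beem} J.~K.~Beem, \emph{Conformal changes and geodesic completeness}, Commun.\ Math.\ Phys.\ {\bf 49} (1976) 179.

\bibitem{BEE} J.~K.~Beem, P.~E.~Ehrlich and K.~L.~Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker (1996).

\bibitem{MN} O.~M\"uller and M.~Nardmann, \emph{Every conformal class contains a metric of bounded geometry}, Math.\ Ann.\ {\bf 363} (2015) 143, arXiv:1303.5957.

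\bibitem{Geroch} R.~Geroch, \emph{What is a singularity in general relativity?}, Ann.\ Phys.\ {\bf 48} (1968) 526.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press (1973).

\bibitem{Schmidt} B.~G.~Schmidt, \emph{A new definition of singular points in general relativity}, Gen.\ Rel.\ Grav.\ {\bf 1} (1971) 269.

\bibitem{DH} J.~J.~Duistermaat and L.~H\"ormander, \emph{Fourier integral operators.~II}, Acta Math.\ {\bf 128} (1972) 183.

\bibitem{Sanzeni} G.~Sanzeni, \emph{Non existence of closed and bounded null geodesics in Kerr spacetimes}, arXiv:2308.09631.

\bibitem{Zipoy} D.~M.~Zipoy, \emph{Topology of some spheroidal metrics}, J.\ Math.\ Phys.\ {\bf 7} (1966) 1137.

\bibitem{Voorhees} B.~H.~Voorhees, \emph{Static axially symmetric gravitational fields}, Phys.\ Rev.\ D {\bf 2} (1970) 2119.

\bibitem{JNW} A.~I.~Janis, E.~T.~Newman and J.~Winicour, \emph{Reality of the Schwarzschild singularity}, Phys.\ Rev.\ Lett.\ {\bf 20} (1968) 878.

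\bibitem{Schmidt2} B.~G.~Schmidt, \emph{The local b-completeness of space-times}, Commun.\ Math.\ Phys.\ {\bf 29} (1973) 49.

\bibitem{Stahl} F.~St\aa hl, \emph{On imprisoned curves and b-length in general relativity}, arXiv:gr-qc/0006050.

\bibitem{RS} A.~Romero and M.~S\'anchez, \emph{Completeness of compact Lorentz manifolds admitting a timelike conformal Killing vector field}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 123} (1995) 2831.

\bibitem{Muller} O.~M\"uller, \emph{Special temporal functions on globally hyperbolic manifolds}, arXiv:0904.1599.

\end{thebibliography}

\end{document}
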